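\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{question}[lem]{Question}
{\theoremstyle{definition}\newtheorem{example}[lem]{Example}}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bB}{\mathbb B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Conformal rigidity of the Bergman metric on pseudoconvex domains with real-analytic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subseteq\bC^n$, $n\ge2$, be a bounded pseudoconvex domain with real-analytic boundary, and let $M$ be an arbitrary bounded domain. We prove that every germ of a holomorphic map from $M$ to $\Omega$ that is conformal for the Bergman metrics extends to a biholomorphism of $M$ onto $\Omega$ minus a Bergman-negligible set. This answers a question of Ebenfelt, Treuer and Xiao for all real-analytic models, with no symmetry assumption on $\Omega$ and no pseudoconvexity or regularity assumption on $M$. The approximate version of the statement is false, even for the ball. The main ingredient is a converse to Kashiwara's theorem on the Bergman kernel: a measure whose reproducing kernel has a convergent expansion of Fefferman type has a smooth density near the boundary.
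\end{abstract}

\section{Introduction}

A germ of the Bergman metric remembers a great deal about the domain it comes from. It cannot remember everything, because square-integrable holomorphic functions extend across thin sets. We write $A^2(\Omega)$, $K_\Omega$ and $\omega_\Omega$ for the Bergman space, kernel and metric of $\Omega$, and we use the following terminology of Ebenfelt, Treuer and Xiao.

\begin{definition}
A closed subset $E$ of a domain $\Omega$ is \emph{Bergman-negligible} if it has measure zero and the restriction map $A^2(\Omega)\to A^2(\Omega\setminus E)$ is onto. A connected complex manifold is \emph{Bergman-nondegenerate} if it has a Bergman metric and its Bergman space separates points.
\end{definition}

In \cite[Question 1.2]{ETX} these authors asked whether the conformal class of a germ already determines the domain up to such sets. For bounded domains their question reads as follows.

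\begin{question}\label{Q}
Let $M,\Omega\subseteq\bC^n$, $n\ge2$, be bounded domains with $\omega_\Omega$ complete. Let $U\subseteq M$ be a nonempty connected open set, and let $f\colon U\to\Omega$ be a holomorphic map with
\begin{equation}\label{conf}
\omega_M=\Lambda f^*\omega_\Omega
\end{equation}
for a positive function $\Lambda$. Does $f$ extend to a biholomorphism of $M$ onto $\Omega\setminus E$, with $E$ Bergman-negligible?
\end{question}

For $\Omega=\bB^n$ this is the problem of Bergman metrics of constant negative holomorphic sectional curvature, studied by Lu \cite{Lu}, Dong--Wong \cite{DW} and Huang--Li \cite{HL}, and settled in earlier work of the authors of \cite{ETX}. In general $\Lambda$ is a constant $\lambda$, and Mok's theory \cite{Mo} identifies $M$ with a subdomain of $\Omega$. The answer is affirmative when $\lambda=1$ and when $M$ is pseudoconvex \cite{ETX}. Yuan \cite{Yu} independently obtained similar results and showed that $\lambda\ge1$.

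For arbitrary $M$, the paper \cite{ETX} treats two classes of models: those with many holomorphic curves in their automorphism orbits, and certain Hartogs domains over homogeneous bases. Both classes have noncompact automorphism groups, so the ball is the only strongly pseudoconvex domain they contain. Our main result needs no automorphisms.

\begin{theorem}\label{main}
Let $\Omega\subseteq\bC^n$, $n\ge2$, be a bounded pseudoconvex domain with real-analytic boundary. Let $M$ be a bounded domain in $\bC^n$ or, more generally, a Bergman-nondegenerate manifold of dimension $n$. Suppose that a holomorphic map $f$ satisfies \eqref{conf} on a nonempty connected open subset of $M$. Then $\Lambda\equiv1$, and $f$ extends to a biholomorphism of $M$ onto $\Omega\setminus E$ for a Bergman-negligible set $E$.
\end{theorem}

The proof uses only a small part of $\partial\Omega$.

\begin{definition}
A boundary point $p$ of a bounded domain $\Omega$ is \emph{admissible} if the following hold.
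\begin{enumerate}
\item Near $p$ we have $\Omega=\{\rho(z,\bar z)>0\}$, where $\rho$ is real-analytic, $d\rho\ne0$, and $\partial\Omega$ is strongly pseudoconvex.
\item Some compact set $L\supseteq\overline\Omega$ with a basis of pseudoconvex neighborhoods coincides with $\overline\Omega$ near $p$.
\end{enumerate}
\end{definition}

We shall see that the second condition follows from the first if $p$ lies on the boundary of a ball containing $\Omega$. It also holds when $\Omega$ is convex or an egg domain.

\begin{theorem}\label{local}
The conclusion of Theorem \ref{main} holds for every bounded domain $\Omega\subseteq\bC^n$, $n\ge2$, that has a complete Bergman metric and an admissible boundary point.
\end{theorem}

If the conformal factor is constant, the map need not be assumed holomorphic.

\begin{cor}\label{riem}
Let $M$ and $\Omega$ be as in Theorem \ref{main} or \ref{local}. Every homothety between connected open subsets of $M$ and $\Omega$, regarded as Riemannian manifolds with their Bergman metrics, is an isometry. It extends to a biholomorphic or antibiholomorphic map of $M$ onto $\Omega$ minus a Bergman-negligible set.
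\end{cor}

The whole difficulty is to exclude a subdomain $D\subseteq\Omega$ with $\omega_D=\lambda\omega_\Omega$ and $\lambda>1$. It is tempting to compare the growth of $K_D$ and $K_\Omega$ at the boundary. The next example, verified in \S\ref{proofs}, shows why this fails.

\begin{example}\label{ex}
For every $n\ge2$, $\lambda>1$ and $\eps>0$ there is a domain $D\subseteq\bB^n$ with
$$(1-\eps)\lambda\,\omega_{\bB^n}\le\omega_D\le(1+\eps)\lambda\,\omega_{\bB^n}\quad\text{on all of }D.$$
\end{example}

In this example the indicator function of $D$ imitates a smooth weight. We must therefore show that an exact identity of kernels can tell the two apart. In \cite{ETX} this is done by combining automorphisms with the uniqueness theorem for the moment problem. We use a regularity theorem instead.

Let $\rho(z,\xi)$ be the complexified defining function at an admissible point $p$. A \emph{kernel of type $\kappa$} is a function
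\begin{equation}\label{type}
k(z,\xi)=\rho^{-\kappa}F(z,\xi,\rho\log\rho),\qquad\rho=\rho(z,\xi),
\end{equation}
with $F$ holomorphic near $(p,\bar p,0)$. It is \emph{elliptic} if $F(p,\bar p,0)\neq0$.

\begin{theorem}\label{reg}
Let $p$ be an admissible boundary point of a bounded domain $\Omega\subseteq\bC^n$, $n\ge2$. Let $k$ be an elliptic kernel of type $\kappa>n$, and let $\mu$ be a finite positive measure on $\Omega$. Suppose there is a neighborhood $U_1$ of $p$ such that, for each $z\in\Omega\cap U_1$, the function $x\mapsto k(z,\bar x)$ extends from $\Omega\cap U_1$ to a function $k_z\in L^1(\mu)$ with
\begin{equation}\label{repr}
\|k_z\|_{L^1(\mu)}\le C\rho(z,\bar z)^{-C},\qquad g(z)=\int_\Omega g\,k_z\,d\mu
\end{equation}
for all $g$ holomorphic near $\overline\Omega$. Then $\mu$ has a $C^\infty$ density on $\Omega\cap V$ for some neighborhood $V$ of $p$, and every neighborhood of $p$ has positive measure.
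\end{theorem}

Kashiwara \cite{Ka77,Ka80} discovered that Fefferman's expansion \cite{Fe} converges for analytic boundaries. This makes $K_\Omega^\lambda$ a kernel of type $\lambda(n+1)$. Theorem \ref{reg} goes in the opposite direction, from the kernel to the measure. We first compute a weighted Laplace transform of $\mu$ up to an exponentially small error. This gives an exact Volterra system for the moments of $\mu$ on hyperplanes close to the tangent hyperplane at $p$. The solution is holomorphic in the slope of the hyperplane, and this controls the wave front set of $\mu$ in all directions.

Question \ref{Q} remains open for general models, including those with $C^\infty$ but nowhere analytic boundary.

The paper is organized as follows. Section \ref{prelim} collects background. In \S\ref{kernels} we compute the action of kernels of type $\kappa$ on exponentials and deduce the local form of Kashiwara's theorem that we need. Theorem \ref{reg} is proved in \S\ref{regularity}, and the remaining statements in \S\ref{proofs}.

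\section{Preliminaries}\label{prelim}

\subsection{Reduction to a subdomain}

We use three results of \cite{ETX}. The first is Proposition 2.2 there, together with the first half of the proof of Theorem 11, which builds on \cite{Mo}. The second is the Calabi-type extension theorem (Theorem 10), and the third is Proposition 5.3.

\begin{pro}[Ebenfelt--Treuer--Xiao]\label{etx}
Let $\Omega\subseteq\bC^n$, $n\ge2$, be a bounded domain with complete Bergman metric. Let $M$ be Bergman-nondegenerate of dimension $n$, and let $f$ satisfy \eqref{conf}.
\begin{enumerate}
\item $\Lambda$ is a constant $\lambda$, and $f$ extends to a biholomorphism of $M$ onto a domain $D\subseteq\Omega$ with $\omega_D=\lambda\omega_\Omega$.
\item Let $\{\varphi_j\}$ be an orthonormal basis of $A^2(D)$. On a ball in $D$ there is a zero-free holomorphic function $\eta$ such that the $\ell^2$-valued map $H=(\eta\varphi_j)_j$ continues holomorphically along every path in $\Omega$. Any two branches differ by a unimodular constant factor, and $\|H(z)\|^2=K_\Omega(z,z)^\lambda$.
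\item If $\lambda=1$, then $\Omega\setminus D$ is Bergman-negligible.
\end{enumerate}
\end{pro}

\subsection{Coordinates}

Near an analytic strongly pseudoconvex point $p$ we choose local holomorphic coordinates $z=(z',z_n)$ and a defining function so that $p=0$ and
\begin{equation}\label{normal}
\rho(z,\zeta)=z_n+\zeta_n-z\cdot\zeta+O(3).
\end{equation}
The dot product is bilinear. Near $0$ we have
\begin{equation}\label{pos}
2\re\rho(z,\bar x)\ge\rho(z,\bar z)+\rho(x,\bar x)+\tfrac12|z-x|^2 .
\end{equation}
Thus \eqref{type} makes sense, with principal branches, for $z\in\overline\Omega$ and $\bar\xi\in\Omega$ near $0$. We write the hypersurface $\rho(z,\zeta)=0$ as $z_n=\Theta(z',\zeta)$ and as $\zeta_n=\Xi(z,\zeta')$.

We also use the real coordinates $X=(y,t)$, where $t=2\re z_n$ and $y=(\re z',\im z',\im z_n)\in\bR^d$, $d=2n-1$. Locally
$$\Omega=\{t>\phi(y)\},\qquad\phi(y)=|y|^2+O(|y|^3).$$
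For small $\delta>0$ put
$$\Sigma=\{z\in\partial\Omega:\ |z'|\le\delta,\ |\im z_n|\le\delta\},\qquad d\nu=d\bar z_n\,dV(z').$$
Here $d\bar z_n$ is integrated along the arcs $z'=\mathrm{const}$ in the direction of increasing $\im z_n$. Thus $d\nu$ is $dy$ times a nonvanishing analytic function.

\subsection{Symbols and Laplace transforms}

Consider functions of $\tau>0$ and of complex parameters $q$ near a base point. We write $f_1\approx f_2$ if there is $c>0$ such that $|f_1-f_2|\le e^{-c\tau}$ for all large $\tau$, uniformly on a neighborhood of the base point.

Let $S_\eps=\{\sigma\in\bC:0<|\sigma|<\eps,\ |\arg\sigma|<\pi/4\}$. A \emph{symbol} is a function
$$A(q,\tau)=A_0(q)+\int_0^\eps A_1(q,\sigma)e^{-\tau\sigma}d\sigma,$$
where $A_0$ and $A_1$ are holomorphic for $q$ near the base point and $\sigma\in S_\eps$, and $|A_1|\le C|\sigma|^{-1/2}$. It is \emph{elliptic} if $A_0$ does not vanish at the base point, and \emph{classical} if $A_1$ extends holomorphically across $\sigma=0$. A classical symbol has the asymptotic expansion $A_0+\sum_j\partial_\sigma^jA_1(q,0)\tau^{-j-1}$. Its coefficients are $O(C^jj!)$, and they determine the symbol up to $\approx$.

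Let $\gamma_\eps$ be the path $\eps e^{i\vartheta}$, $-\pi\le\vartheta\le\pi$.

\begin{lem}\label{symb}
\begin{enumerate}
\item Let $\kappa\ge2$, let $F$ be holomorphic near $0$, and let $\eps$ be small. Then
$$\int_{\gamma_\eps}v^{-\kappa}F(q,v,v\log v)e^{\tau v}dv\approx\tau^{\kappa-1}A(q,\tau)$$
for a symbol with $A_0=2\pi iF(q,0,0)/\Gamma(\kappa)$. It is classical if $\kappa$ is an integer and $v^{-\kappa}F=F_1v^{-\kappa}+F_2\log v$ with $F_1,F_2$ holomorphic in $(q,v)$.
\item Let $B(q,w,w^*,\tau)$ be a symbol, with $w,w^*\in\bC^{n-1}$ near $0$, and let $\delta$ be small. Then
$$\int_{|w|\le\delta}B(q,w,\bar w,\tau)e^{-\tau|w|^2}dV(w)\approx\tau^{1-n}A(q,\tau)$$
for a symbol with $A_0=\pi^{n-1}B_0(q,0,0)$. It is classical if $B$ is.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Hankel's formula accounts for $v^{-\kappa}F(q,0,0)$. The remainder $h(v)$ is holomorphic and $O(|v|^{1/2-\kappa})$ for $0<|v|<2\eps$, $|\arg v|<2\pi$. Put $J(\tau)=\int_{\gamma_\eps}he^{\tau v}dv$. Replacing $\gamma_\eps$ by $\gamma_{1/|\tau|}$ and two segments of the negative axis gives $|J(\tau)|\le C(1+|\tau|)^{\kappa-3/2}$ for $\re\tau\ge0$. Hence $\tau^{-\kappa}J$ is the Laplace transform of
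$$u(\sigma)=\frac1{2\pi i}\int_{\re\tau=1}\tau^{-\kappa}J(\tau)e^{\tau\sigma}d\tau=O(e^\sigma).$$
For $0<\sigma\le\eps$ we may replace $\gamma_\eps$ by $\gamma_\sigma$ in this formula, because $\int\tau^{-\kappa}e^{\tau(\sigma+v)}d\tau=0$ when $v\le-\sigma$. After rescaling,
$$u(\sigma)=\frac{\sigma^\kappa}{2\pi i}\int_{\re\tau=1}\tau^{-\kappa}e^\tau\int_{\gamma_1}h(\sigma v)e^{\tau v}dv\,d\tau .$$
By the same bound, the right side is holomorphic and $O(|\sigma|^{1/2})$ for $0<|\sigma|<2\eps$, $|\arg\sigma|<\pi$. Integration by parts gives $\tau^{1-\kappa}J\approx\int_0^\eps u'(\sigma)e^{-\tau\sigma}d\sigma$, as required.

In the special case, the integral is a polynomial in $\tau$ of degree at most $\kappa-1$, minus $2\pi i\int_0^\eps F_2(q,-\sigma)e^{-\tau\sigma}d\sigma$. So $A$ is classical.

(2) The mean $\tilde B(q,\sigma,\tau)$ of $B$ over $|w|^2=\sigma$ is even in $\sqrt\sigma$, so it is a symbol with parameters $(q,\sigma)$. We use polar coordinates and integrate by parts $n-1$ times. Up to $\approx$, the integral becomes
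$$\pi^{n-1}\tau^{1-n}\Big(\tilde B(q,0,\tau)+\int_0^{\delta^2}P(q,\sigma,\tau)e^{-\tau\sigma}d\sigma\Big),\qquad P=\frac{\partial_\sigma^{n-1}(\sigma^{n-2}\tilde B)}{(n-2)!}.$$
Up to $\approx$, the last integral is the symbol with leading term $0$ and density $P_0(q,\sigma)+\int_0^\sigma P_1(q,\sigma',\sigma-\sigma')d\sigma'$.
\end{proof}

The following classical fact turns exponentially small errors into exact identities.

\begin{lem}\label{supp}
Let $m$ be a locally finite complex measure on $[0,\infty)$ of polynomial growth. If $\int e^{-\tau s}dm(s)=O(e^{-c\tau})$ as $\tau\to+\infty$, then $m=0$ on $[0,c)$.
\end{lem}

\begin{proof}
The function $\int_{[0,c)}e^{\tau(c-s)}dm(s)$ is entire of exponential type and bounded on both coordinate axes. By the Phragm\'en--Lindel\"of theorem it is constant, and it tends to $0$ as $\tau\to-\infty$.
\end{proof}

\section{Kernels of Fefferman type}\label{kernels}

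\subsection{The action on exponentials}

The next computation uses the contour deformations of analytic microlocal analysis; compare \cite{Ka77,Sj}. Let $e_n=(0,\dots,0,1)$.

\begin{pro}\label{expo}
Let $k$ be a kernel of type $\kappa\ge2$, and let $\delta$ be small. The function
$$I_k(b,\xi,\tau)=\int_\Sigma k(z,\xi)e^{-\tau b\cdot\bar z}d\nu(z),\qquad\bar\xi\in\Omega,$$
extends holomorphically to a neighborhood of $(b,\xi)=(e_n,0)$ that is independent of $\tau$, and
$$I_k\approx\tau^{\kappa-n}e^{-\tau b\cdot\xi}A(b,\xi,\tau)$$
for a symbol $A$. It is elliptic if $k$ is. It is classical if $\kappa$ is an integer and $k=F_1\rho^{-\kappa}+F_2\log\rho$ with $F_1,F_2$ holomorphic.
\end{pro}

\begin{proof}
We work on the hypersurface $\zeta_n=\Xi(z,\zeta')$, which contains the points $(z,\bar z)$ with $z\in\Sigma$. Put
$$Z=\Xi\big(z',\Theta(z',\xi),\zeta'\big),\qquad v=b_n(Z-\zeta_n),\qquad\Phi=b'\cdot\zeta'+b_nZ.$$
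Then $b\cdot\zeta=\Phi-v$, and $\Phi$ depends only on $q=(b,\xi,z',\zeta')$.

Both $v$ and $\rho(z,\xi)$ equal $z_n+\xi_n$ to first order and vanish exactly where $z_n=\Theta(z',\xi)$. Their quotient is therefore holomorphic and close to $1$. For fixed $q$ we obtain
$$k\,d\zeta_n=v^{-\kappa}\tilde F(q,v,v\log v)\,dv$$
with $\tilde F$ holomorphic. Ellipticity and the special form in the statement are preserved. Fix $\eps$ as in Lemma \ref{symb}(1). Take $\delta\ll\eps$ and $|b-e_n|+|\xi|\ll\delta^2$.

\medskip\noindent{\bf Step 1. The normal variable.}
Fix $z'$ and put $\zeta'=\bar z'$. By \eqref{pos}, the arc of $\Sigma$ over $z'$ becomes a path in $\{|v|<\eps,\ |\arg v|<2\pi/3\}$. Its endpoints are $v_\pm=\pm i\delta+O(\delta^2)$, and there $\re(b\cdot\zeta)\ge\delta^2/8$.

Join $v_\pm$ to $\eps e^{\pm i\pi}$ by moving horizontally to the left and then along $|v|=\eps$. On these paths $|v|\ge\delta/2$ and $\re v$ decreases. They contribute $O(e^{-\tau\delta^2/8})$, holomorphically in $(b,\xi)$. The rest of the integral is taken over $\gamma_\eps$. This gives the holomorphic extension, and Lemma \ref{symb}(1) gives a symbol $B$ with
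\begin{equation}\label{step1}
I_k\approx\tau^{\kappa-1}\int_{|z'|\le\delta}e^{-\tau\Phi(b,\xi,z',\bar z')}B(b,\xi,z',\bar z',\tau)\,dV(z').
\end{equation}
Here we used that $\Phi(e_n,0,z',\zeta')=z'\cdot\zeta'+O(3)$ by \eqref{normal}. Thus $\re\Phi\ge-C(|b-e_n|+|\xi|)$ on the domain of integration, and the errors stay exponentially small near $(e_n,0)$.

\medskip\noindent{\bf Step 2. The tangential variables.}
If $\zeta'=\xi'$, then $Z=\xi_n$ and $\Phi=b\cdot\xi$. Taylor's formula therefore gives
$$\Phi=b\cdot\xi+w\cdot w^*,\qquad w^*=\zeta'-\xi',$$
where $w=w(q)$ is holomorphic and $w(e_n,0,z',\zeta')=z'+O(2)$. We take $(w,w^*)$ as coordinates in place of $(z',\zeta')$.

In these coordinates the contour in \eqref{step1} is $z'\mapsto(z',\bar z')+O(\delta^2)$. Deform it linearly to $z'\mapsto(z',\bar z')$. During the deformation $\re(w\cdot w^*)\ge\delta^2/2$ on $|z'|=\delta$. The integrand is a holomorphic form of top degree, so by Stokes' theorem the integral changes by an exponentially small amount. Lemma \ref{symb}(2) finishes the proof.
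\end{proof}

\subsection{A local form of Kashiwara's theorem}

The next statement and the idea of its proof are Kashiwara's \cite{Ka77,Ka80}; see also \cite{Kan}, and \cite{De} for the Szeg\H{o} kernel and the history. We include a proof because we assume no regularity away from $p$.

\begin{pro}\label{kash}
Let $\Omega\subseteq\bC^n$, $n\ge2$, be bounded and pseudoconvex, with real-analytic strongly pseudoconvex boundary near $p$. Then for $z,x\in\Omega$ near $p$,
$$K_\Omega(z,x)=F_1(z,\bar x)\rho(z,\bar x)^{-n-1}+F_2(z,\bar x)\log\rho(z,\bar x),$$
where $F_1,F_2$ are holomorphic near $(p,\bar p)$ and $F_1(p,\bar p)\ne0$.
\end{pro}

\begin{proof}
We regard elements of $A^2(\Omega)$ as $n$-forms, so that we may use the coordinates \eqref{normal}. Let $\mathcal E$ be the ring of analytic microdifferential operators in $\xi$ at $(0;d\xi_n)$. Let $\mathcal C$ be the space of germs $F_1\rho^{-m}+F_2\log\rho$, modulo holomorphic germs in $(z,\xi)$. We use two standard facts \cite{BK}, \cite[Chapter II]{SKK}:
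\begin{itemize}
\item an element of $\mathcal E$ with nonvanishing principal symbol is invertible;
\item $\mathcal C$ is a filtered $\mathcal E$-module, and an operator of order $0$ multiplies leading coefficients by its principal symbol.
\end{itemize}

\noindent{\bf Step 1. A kernel that reproduces exponentials.}
For $k\in\mathcal C$, the symbol in Proposition \ref{expo} is classical. Since $I_k$ depends only on $\tau b$ and $\xi$, the terms of its expansion are homogeneous in $\tau b$. They define $T(k)\in\mathcal E$ by $T(k)e^{-\tau b\cdot\xi}\sim I_k$.

The map $T$ commutes with the left action of $\xi_j$ and $\partial_{\xi_j}$, and hence with that of $\partial_{\xi_n}^{-1}$. By the proof of Proposition \ref{expo}, each homogeneous term of $T(k)$ depends continuously on finitely many terms of the expansion of $k$ in $\rho$. Finitely many terms of any $Q\in\mathcal E$ can be approximated by polynomials in $\xi$, $\partial_\xi$ and $\partial_{\xi_n}^{-1}$. So $T$ is $\mathcal E$-linear.

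The operator $T(\rho^{-n})$ is elliptic of order $0$. Hence $k=T(\rho^{-n})^{-1}\rho^{-n}$ has a pole of order exactly $n$ and satisfies $I_k\approx e^{-\tau b\cdot\xi}$.

Let $G=\{z\in\Omega:|z'|,|\im z_n|,\re z_n<\delta\}$. Put $K_0=c_0\partial_{z_n}k$ and
$$\mathcal Rg(\xi)=\int_GK_0(z,\xi)g(\bar z)\,dV(z),\qquad\bar\xi\in\Omega .$$
Choose the constant $c_0$ so that Stokes' theorem in $z_n$ gives, for $g$ holomorphic,
\begin{equation}\label{stokes}
\mathcal Rg(\xi)=\int_\Sigma k(z,\xi)g(\bar z)\,d\nu+(\text{an integral over a part of $\partial G$ away from }0).
\end{equation}
Then $\mathcal R(e^{-\tau b\cdot\zeta})\approx e^{-\tau b\cdot\xi}$, with an error holomorphic near $\xi=0$.

\medskip\noindent{\bf Step 2. General functions.}
Let $G_1\subseteq\Omega$ be a small smooth strongly convex domain that agrees with $\Omega$ near $0$. We take $\delta$ so small that $G\subseteq G_1$. Let $G_1^*$ be the conjugate domain. We claim that there is a neighborhood of $0$ to which $\mathcal Rg-g$ extends holomorphically for every $g\in\mathcal O(G_1^*)\cap C(\overline{G_1^*})$.

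By the Cauchy--Leray formula, $g$ is an integral, against a finite measure on $\partial G_1^*$, of the functions
$$g_q(\zeta)=\frac{(n-1)!}{(b(q)\cdot(\zeta-q))^{n}}=\int_0^\infty\tau^{n-1}e^{-\tau b(q)\cdot(\zeta-q)}d\tau .$$
Here $b(q)$ is the inner conormal, with $b(0)=e_n$. The integrand has $L^1(G_1^*)$ norm $O(\tau^{-3/2})$. It therefore suffices to extend $\mathcal Rg_q-g_q$, with a uniform bound, to a fixed neighborhood of $0$.

For $|q|\le\eps_1$ with $\eps_1$ small, this follows by integrating the estimate of Step 1 in $\tau$. For $|q|>\eps_1$, the functions $g_q$ are holomorphic and uniformly bounded near $0$. Decreasing $\delta$ changes $\mathcal Rg_q$ by a uniformly bounded holomorphic function near $0$. We may then use \eqref{stokes} and push each arc in the $v$-plane to the right of $v=0$. This proves the claim.

\medskip\noindent{\bf Step 3. Comparison with the Bergman kernel.}
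Fix $w\in\Omega$ near $0$ and define $g$ by $g(\bar z)=K_\Omega(w,z)$. This function is smooth up to $\partial\Omega$ in a fixed neighborhood of $p$, by Kerzman's theorem \cite{Ke} and localization \cite{En,HHL}. So Step 2 applies to it.

Now $\mathcal Rg(\xi)$ is the value at $w$ of the Bergman projection of $1_GK_0(\cdot,\xi)$. Let $\chi$ be a cutoff with small support that equals $1$ near $0$. Let $S$ be the canonical solution operator for $\bar\partial$ on $\Omega$, which is bounded in $L^2$. The projection of $\chi K_0$ is $\chi K_0-S(K_0\bar\partial\chi)$. By \eqref{pos}, both $K_0\bar\partial\chi$ and $(1_G-\chi)K_0$ are holomorphic $L^2$-valued functions of $\xi$ near $0$.

Hence there is a ball $V$ about $0$ such that $h(w,\xi)=K_\Omega(w,\bar\xi)-K_0(w,\xi)$ extends holomorphically to $\xi\in V$ for each $w\in\Omega\cap V$.

Fix a ball $B_0$ whose conjugate is relatively compact in $\Omega\cap V$. By what we just proved and the Hermitian symmetry of $K_\Omega$, there is a ball $V'\subseteq V$ about $0$ to which $h(\cdot,\xi)$ extends for each $\xi\in B_0$. So $h$ is separately holomorphic on $((\Omega\cap V')\times V)\cup(V'\times B_0)$.

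By the cross theorem \cite{JP}, $h$ extends to the set where the relative extremal functions of $\Omega\cap V'$ in $V'$ and of $B_0$ in $V$ have sum less than $1$. The first vanishes at the smooth boundary point $0$, and the second is less than $1$ everywhere. Thus $h$ is holomorphic near $(0,0)$.
\end{proof}

\section{Proof of Theorem \ref{reg}}\label{regularity}

\subsection{The Laplace transform of the measure}

For $\theta\in\bC^d$ write $t-\theta\cdot y=a\cdot z+b\cdot\bar z$. The vectors $a$ and $b$ are affine functions of $\theta$ and equal $e_n$ at $\theta=0$.

\begin{pro}\label{lap}
There are a neighborhood $V$ of $0$ and an elliptic symbol $A(\theta,X,\tau)$, holomorphic for $X$ in a complex neighborhood of $\overline V$, such that for complex $\theta$ near $0$,
\begin{equation}\label{laplace}
\int_Ve^{-\tau(t-\theta\cdot y)}A(\theta,X,\tau)\,d\mu\approx\tau^{n-\kappa}\int_\Sigma e^{-\tau(t-\theta\cdot y)}d\nu .
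\end{equation}
\end{pro}

\begin{proof}
Shrink $U_1$ so that $L\cap U_1=\overline\Omega\cap U_1$ and $\re z_n>0$ on this set except at $0$. Let $\chi\in C_c^\infty(U_1)$ equal $1$ on a ball $U_0$ about $0$. Choose $\delta$ so that $\Sigma\subseteq U_0$ and Proposition \ref{expo} applies. Then choose $V\subseteq U_0$ so small that its conclusion holds for $\bar\xi\in V$.

There are $c>0$ and a bounded pseudoconvex neighborhood $N$ of $L$ such that $\re(a\cdot z)\ge c$ on $(N\cap\operatorname{supp}\chi)\setminus V$ for small $\theta$. By H\"ormander's theorem and interior estimates, the equation $\bar\partial u=e^{-\tau a\cdot z}\bar\partial\chi$ has a solution on $N$ with $\sup_L|u|\le Ce^{-c\tau}$. Applying \eqref{repr} to $g=\chi e^{-\tau a\cdot z}-u$ gives
\begin{equation}\label{loc}
\Big|e^{-\tau a\cdot z}-\int_Vk(z,\bar x)e^{-\tau a\cdot x}d\mu(x)\Big|\le C\rho(z,\bar z)^{-C}e^{-c\tau},\qquad z\in\Omega\cap U_0 .
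\end{equation}

Put $\zeta=(\bar z',\Xi(z,\bar z'))$. Multiply the expression in \eqref{loc} by $e^{-\tau b\cdot\zeta}d\zeta_n\,dV(z')$ and integrate over $\Sigma+\tau^{-1}e_n$. There $\rho(z,\bar z)\ge\tau^{-1}$ and $|e^{-\tau b\cdot\zeta}|\le Ce^{C|\theta|\tau}$, so the result is exponentially small.

By Cauchy's theorem in $z_n$ we can move each arc back to $\Sigma$. On the connecting segments $\re\zeta_n\ge\delta^2/4$ and $k$ is bounded, so this costs another exponentially small term. We obtain
$$\int_\Sigma e^{-\tau(t-\theta\cdot y)}d\nu\approx\int_Ve^{-\tau a\cdot x}I_k(b,\bar x,\tau)\,d\mu(x).$$
Now apply Proposition \ref{expo}.
\end{proof}

For $\theta=0$ the right side of \eqref{laplace} is asymptotic to a nonzero multiple of $\tau^{1/2-\kappa}$. If $\mu$ vanished near $0$, the left side would be exponentially small. This proves the last assertion of Theorem \ref{reg}. From now on $\mu$ stands for its restriction to $V$.

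\subsection{A Volterra system for the moments}

Define $y_\theta$ by $\nabla\phi(y_\theta)=\theta$, so that $y_\theta=\theta/2+O(|\theta|^2)$. Put
$$Y=y-y_\theta,\qquad s_\theta(X)=t-\phi(y_\theta)-\theta\cdot Y .$$
For small real $\theta$, convexity gives
\begin{equation}\label{cap}
s_\theta\ge t-\phi(y)+\tfrac12|Y|^2
\end{equation}
near $0$. For such $\theta$ and $\alpha\in\mathbb N^d$, let $M_\alpha(\theta)$ be the image of $Y^\alpha\mu$ under $s_\theta$. It is a measure on $[0,\infty)$.

\begin{pro}\label{mom}
There are $R,r_0,C>0$ with the following property. For each $0<r\le r_0$ there are holomorphic functions $m_\alpha(\theta,s)$ on $\{\theta\in\bC^d:|\theta|<R\}\times S_{r^3}$ such that
$$|m_\alpha|\le C(2r)^{|\alpha|},\qquad M_\alpha(\theta)=m_\alpha(\theta,s)\,ds\ \text{ on }[0,r^3)\text{ for real }\theta .$$
\end{pro}

It will be essential that $R$ does not depend on $r$.

\begin{proof}
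{\bf Step 1. The system.}
Fix a small real $\theta_0$. Apply $(\tau^{-1}\partial_\theta-y_{\theta_0})^\alpha$ to \eqref{laplace} at $\theta=\theta_0$, and multiply by $\exp(-\tau(\theta_0\cdot y_{\theta_0}-\phi(y_{\theta_0})))\le1$. Writing $\theta$ for $\theta_0$, we get
\begin{equation}\label{diff}
\sum_{\beta\le\alpha}\binom\alpha\beta\tau^{-|\beta|}\int Y^{\alpha-\beta}\,\partial_\theta^\beta A\;e^{-\tau s_\theta}d\mu=\tau^{n-\kappa}\int_\Sigma Y^\alpha e^{-\tau s_\theta}d\nu+O_\alpha(e^{-c\tau}).
\end{equation}
By Cauchy's estimates, $c$ does not depend on $\alpha$ or $\theta$. Apart from the error, both sides are Laplace transforms of measures. By Lemma \ref{supp}, these measures agree on $[0,c)$.

Substitute $X=(y_\theta+Y,\ \phi(y_\theta)+\theta\cdot Y+s)$ and expand
$$\frac{\partial_\theta^\beta A_0}{\beta!}=\sum_\gamma A^0_{\beta\gamma}(\theta,s)Y^\gamma,\qquad\frac{\partial_\theta^\beta A_1}{\beta!}=\sum_\gamma A^1_{\beta\gamma}(\theta,s,\sigma)Y^\gamma .$$
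For small complex $\theta$ and $s$, both $|A^0_{\beta\gamma}|$ and $|\sigma|^{1/2}|A^1_{\beta\gamma}|$ are at most $C^{1+|\beta|+|\gamma|}$. Ellipticity gives $|A^0_{00}|\ge1/C$. Define
$$\mathcal IM(s)=\int_0^sM,\qquad\mathcal A_{\beta\gamma}M(s)=A^0_{\beta\gamma}(\theta,s)M(s)+\int_0^sA^1_{\beta\gamma}(\theta,s',s-s')M(s')\,ds' .$$
These operators act on measures, and also on bounded holomorphic functions on a sector.

By \eqref{cap}, $|Y|\le r$ at points of $\overline\Omega$ near $0$ where $s_\theta<r^3$. So for small $r$ the expansions converge there, and \eqref{diff} yields
\begin{equation}\label{system}
\sum_{\beta\le\alpha}\sum_\gamma\frac{\alpha!}{(\alpha-\beta)!}\,\mathcal I^{|\beta|}\mathcal A_{\beta\gamma}M_{\alpha-\beta+\gamma}=E_\alpha\quad\text{on }[0,r^3),
\end{equation}
where $E_\alpha$ is the inverse Laplace transform of the main term on the right of \eqref{diff}.

To compute $E_\alpha$ we use the analytic Morse lemma with parameters. It gives coordinates $w\in\bR^d$ on $\partial\Omega$ with $s_\theta=|w|^2$, $Y=Y(\theta,w)$ and $d\nu=j(\theta,w)dw$. Here $Y$ and $j$ are holomorphic near $0$, and $Y(\theta,0)=0$. Since $\kappa>n$,
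$$E_\alpha(\theta,s)=\frac{s^{\kappa-3/2}}{\Gamma(\kappa-n)}\int_{|w|<1}(1-|w|^2)^{\kappa-n-1}Y(\theta,\sqrt s\,w)^\alpha j(\theta,\sqrt s\,w)\,dw .$$
Fix a small $R$. For small $r$, the function $E_\alpha$ is holomorphic for $|\theta|<R$ and $s\in S_{r^3}$, and $|E_\alpha|\le C(C|s|^{1/2})^{|\alpha|}\le Cr^{|\alpha|}$.

\medskip\noindent{\bf Step 2. Solving the system.}
We use weights of Cauchy--Kovalevskaya type. Let $\varpi(s)=re^{|s|/r^2}$, so that $r\le\varpi\le2r$ for $|s|<r^3$. Consider two Banach spaces:
\begin{itemize}
\item $\mathcal X$, the sequences of holomorphic functions on $\{|\theta|<R\}\times S_{r^3}$ with finite norm $\sup_\alpha\sup\varpi^{-|\alpha|}|M_\alpha|$;
\item $\mathcal Y$, the sequences of measures on $[0,r^3)$ with finite norm $\sup_\alpha\int\varpi^{-|\alpha|}d|M_\alpha|$.
\end{itemize}
In $\mathcal Y$ the parameter $\theta$ is fixed and real.

Fix $\alpha$ and use the weight $\varpi^{-|\alpha|}$ in either norm. Then $\mathcal A_{\beta\gamma}$ has norm at most $2C^{1+|\beta|+|\gamma|}$, and for $\alpha\ne0$ the operator $\mathcal I$ has norm at most $r^2/|\alpha|$. Passing from the weight of index $\alpha-\beta+\gamma$ to that of index $\alpha$ costs at most $r^{-|\beta|}(2r)^{|\gamma|}$. Since $\alpha!/(\alpha-\beta)!\le|\alpha|^{|\beta|}$, the term $(\beta,\gamma)$ of \eqref{system} has norm at most
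$$2C(Cr)^{|\beta|}(2Cr)^{|\gamma|}$$
on both spaces.

The terms with $(\beta,\gamma)\ne0$ thus sum to an operator of norm $O(r)$. The integral part of $\mathcal A_{00}$ has norm $O(r^{3/2})$. What remains is multiplication by $A^0_{00}$. So for small $r$ the system is invertible on $\mathcal X$ and on $\mathcal Y$, with inverse bounded independently of $r$.

Let $(m_\alpha)$ be the solution in $\mathcal X$. For real $\theta$, both $(m_\alpha\,ds)$ and $(M_\alpha(\theta))$ are solutions in $\mathcal Y$. Hence they coincide.
\end{proof}

\subsection{The wave front set}

We show that $\mu$ has empty wave front set over the points of $\Omega$ near $0$. Write covectors as $\ell=(\ell',\ell_0)\in\bR^d\times\bR$.

\medskip\noindent{\bf Step 1. Directions near the normal.}
This is the usual microlocal regularity of the Radon transform; compare \cite{Qu}. Choose $0<\delta_1<R/2$ and a neighborhood $V_1\subseteq V$ of $0$ such that $s_\theta<r_0^3$ on $V_1$ for real $\theta$ with $|\theta|\le\delta_1$.

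Let $X_0\in\Omega\cap V_1$ and $|\theta_0|\le\delta_1$. By \eqref{cap}, there is $\psi\in C_c^\infty(0,r_0^3)$ with $\psi(s_{\theta_0}(X_0))\ne0$. For $\ell=\ell_0(-\theta,1)$ with $|\theta|\le2\delta_1$, Proposition \ref{mom} gives
$$\Big|\int e^{-i\ell\cdot X}\psi(s_\theta(X))\,d\mu\Big|=\Big|\int e^{-i\ell_0s}\psi(s)m_0(\theta,s)\,ds\Big|=O(|\ell|^{-\infty}).$$
The amplitude $\psi(s_\theta(X))$ is smooth and homogeneous of degree $0$ in $\ell$. Multiply by a conic cutoff and take the inverse Fourier transform. We obtain a pseudodifferential operator that is elliptic at $(X_0,\pm(-\theta_0,1))$ and maps $\mu$ to a smooth function. So over $\Omega\cap V_1$ the wave front set avoids the cone $|\ell'|\le\delta_1|\ell_0|$.

\medskip\noindent{\bf Step 2. The other directions.}
For some $\delta_2>0$, the remaining covectors lie in the open cones $|\ell_j|>\delta_2|\ell|$, $1\le j\le d$. Fix $j$, and let $\ell$ lie in the $j$th cone. Let $\varrho>0$ be small and put $r=\varrho^2$. Choose $\psi\in C_c^\infty(-r^3,r^3)$ with $\psi\ge0$ and $\psi(0)>0$. Let $\theta=\theta(\zeta)$ have $j$th component $2\zeta$ and all other components zero. For real $\zeta$ put
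$$J(\zeta)=\int e^{i\ell\cdot X}\psi(s_{\theta}(X))\,d\mu .$$
Expanding the exponential in $Y$ gives
$$J(\zeta)=e^{i(\ell'\cdot y_\theta+\ell_0\phi(y_\theta))}\sum_\alpha\frac{i^{|\alpha|}(\ell'+\ell_0\theta)^\alpha}{\alpha!}\int_0^{r^3}e^{i\ell_0s}\psi(s)m_\alpha(\theta,s)\,ds .$$
By Proposition \ref{mom}, $J$ extends holomorphically to $|\zeta|\le\varrho$. The first exponent is $i\ell_j\zeta+O(\varrho^2|\ell|)$, and the series is $O(e^{Cr|\ell|})$. Thus
$$|e^{-i\ell_j\zeta}J(\zeta)|\le C'e^{C\varrho^2|\ell|}\quad\text{for }|\zeta|\le\varrho,$$
with $C$ independent of $\varrho$. For real $\zeta$ the left side is at most $C'$, because $\mu$ is finite.

In either half-disc, the harmonic measure of the semicircle is at most $C|\im\zeta|/\varrho$ when $|\zeta|\le\varrho/2$. The two-constants theorem gives
$$|J(\zeta)|\le C'\exp\big(-\ell_j\im\zeta+C\varrho\,|\ell|\,|\im\zeta|\big),\qquad|\zeta|\le\varrho/2 .$$
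Now fix $\varrho$ with $C\varrho\le\delta_2/2$. Then $|J|\le C'e^{-\delta_2|\ell||\im\zeta|/2}$ on the half-disc where $\ell_j\im\zeta\ge0$.

Let $\chi\in C_c^\infty(-\varrho/2,\varrho/2)$ with $\chi\ge0$ and $\chi(0)>0$. Take an almost analytic extension of $\chi$ supported in $|\zeta|<\varrho/2$, and apply Stokes' theorem on that half-disc. We get $\int\chi J\,d\zeta=O(|\ell|^{-\infty})$. This integral is the Fourier transform of $\Psi\mu$ at $-\ell$, where
$$\Psi(X)=\int\chi(\zeta)\,\psi(s_{\theta(\zeta)}(X))\,d\zeta .$$
The function $\Psi$ is smooth, and it is positive near $0$. So near $0$ the wave front set of $\mu$ avoids the $j$th cone. Together with Step 1, this proves Theorem \ref{reg}.\qed

\section{Proofs of Theorems \ref{main} and \ref{local}, Corollary \ref{riem} and Example \ref{ex}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{local}]
Let $D$, $\lambda$ and $H$ be as in Proposition \ref{etx}. It suffices to show that $\lambda=1$.

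Let $W$ be the intersection of $\Omega$ with a small coordinate ball about the admissible point $p$. It is convex, so we can fix a branch of $H$ on $W$. For $g=\sum c_j\varphi_j\in A^2(D)$ put $\tilde g=\sum c_jH_j$. In particular $\tilde1$ is a branch of $\eta$, which we again call $\eta$. The quotient $\tilde g/\eta$ does not depend on the branch. It is therefore the restriction to $W$ of a meromorphic function on $\Omega$ that equals $g$ on $D$.

A Bergman complete domain is pseudoconvex, so Proposition \ref{kash} applies. It shows that $K_\Omega(z,z)^\lambda=k^0(z,\bar z)$ on $W$, for an elliptic kernel $k^0$ of type $\kappa=\lambda(n+1)$. For $z\in W$ put $u_z=\sum\overline{H_j(z)}\varphi_j\in A^2(D)$. By polarization,
\begin{equation}\label{uz}
\tilde g(z)=\int_Dg\,\overline{u_z}\,dV,\qquad\tilde u_z(x)=k^0(x,\bar z),\qquad\|u_z\|^2=K_\Omega(z,z)^\lambda .
\end{equation}

\medskip\noindent{\bf Step 1. The inequality $\lambda\ge1$.}
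This is known \cite{Yu}, and here it is immediate. Applying \eqref{uz} to restrictions of functions in $A^2(\Omega)$ gives $|\eta|^2K_\Omega\le K_\Omega^\lambda$ on $W$. If $\lambda<1$, then $\eta$ tends to $0$ on an open piece of $\partial\Omega$. Rad\'o's theorem gives $\eta\equiv0$, which is false.

\medskip\noindent{\bf Step 2. The domain $D$ has full measure near $p$.}
Fix $w\in W$ close to $p$. By \eqref{pos}, the function $h(x)=k^0(x,\bar w)$ is holomorphic and zero-free near $p$. Put
$$d\mu=1_D|u_w|^2dV,\qquad k(z,\bar x)=\frac{k^0(z,\bar x)}{h(z)\overline{h(x)}},\qquad k_z=\frac{\overline{u_z}}{h(z)\,\overline{u_w}} .$$
Then $\mu$ is finite, and $k$ is elliptic of type $\kappa\ge n+1$. Near $p$ we have $k_z(x)=k(z,\bar x)$ for $\mu$-almost every $x$.

If $g$ is holomorphic near $\overline\Omega$, then $\widetilde{gu_w}=gh$. So \eqref{uz} gives $g(z)=\int gk_z\,d\mu$. The Cauchy--Schwarz inequality gives $\|k_z\|_{L^1(\mu)}\le C\rho(z,\bar z)^{-\kappa/2}$.

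By Theorem \ref{reg}, $\mu$ is nonzero and has a smooth density on $W'=\Omega\cap V$, where $V$ is a small coordinate ball about $p$. On $W'$ we have $|\eta|^2d\mu=1_D|h|^2dV$. Hence $1_D$ agrees almost everywhere with a continuous function on the connected set $W'$. This function must be identically $1$, so $W'\setminus D$ has measure zero.

\medskip\noindent{\bf Step 3. The inequality $\lambda\le1$.}
Let $g\in A^2(D)$. By Step 2, the meromorphic function $\tilde g/\eta$ has $L^2(W')$ norm at most $\|g\|$. It is therefore holomorphic on $W'$. Taking the supremum over unit vectors $g$, we get near $p$
$$K_\Omega^\lambda\le|\eta|^2K_{W'}\le C|\eta|^2\rho^{-n-1},$$
where the last inequality comes from inscribed balls. Thus $1/\eta$ is holomorphic in $\Omega$ near $p$, and $|1/\eta|^2\le C\rho^{(\lambda-1)(n+1)}$. If $\lambda>1$, this contradicts Rad\'o's theorem. Hence $\lambda=1$.
\end{proof}

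\begin{proof}[Proof of Theorem \ref{main}]
The Bergman metric of $\Omega$ is complete \cite{Oh}. Let $p\in\overline\Omega$ be a point farthest from the origin. Then $p$ lies on the boundary of a ball containing $\Omega$, and $\partial\Omega$ is strongly convex near $p$.

Let $q\in\partial\Omega$ be close to $p$. The tangent hyperplane at $q$ supports the part of $\overline\Omega$ near $p$ by local convexity. It supports the rest by continuity, because the tangent hyperplane at $p$ meets $\overline\Omega$ only at $p$. Every exterior point near $p$ lies on the outer normal at such a point $q$. So the convex hull $L$ of $\overline\Omega$ coincides with $\overline\Omega$ near $p$. Thus $p$ is admissible, and Theorem \ref{local} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{riem}]
As in \cite{GK}, we use the curvature near the boundary. By Proposition \ref{kash} and Klembeck's computation \cite{Kl}, the curvature tensor of $\omega_\Omega$ tends to that of the ball at an admissible point. At nearby points the curvature endomorphisms therefore span $\mathfrak u(n)$.

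Since the metric is real-analytic, its local holonomy group is $U(n)$ at every point \cite[Chapter II, Theorem 10.8]{KN}. So the only parallel complex structures on a connected open subset of $\Omega$ are the standard one and its negative. A homothety carries the complex structure of $M$ to a parallel one, and is thus holomorphic or antiholomorphic. Apply Theorem \ref{local} to $M$ or to its conjugate.
\end{proof}

\begin{proof}[Verification of Example \ref{ex}]
Let $dm=(1-|z|^2)^{(\lambda-1)(n+1)}dV$. The kernel $K_m$ of the weighted space $A^2(\bB^n,m)$ is a constant multiple of $K_{\bB^n}^\lambda$.

Fix $0<q<1$. Divide the ball into consecutive concentric shells $P_0,P_1,\dots$ with $m(P_{j+1})=q\,m(P_j)$. Choose open concentric shells $T_j\subseteq P_j$ of Euclidean volume $m(P_j)$. For $g\in\mathcal O(\bB^n)$ the spherical means of $|g|^2$ increase with the radius, so
$$q\int_{T_j}|g|^2dV\le\int_{P_{j+1}}|g|^2dm,\qquad q\int_{P_j}|g|^2dm\le\int_{T_{j+1}}|g|^2dV .$$

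Let $N\subseteq\bB^n$ be an open tapering tube around a radius, so thin that $\int_NK_m(z,z)\,dV\le1-q$. Then $D=N\cup\bigcup_jT_j$ is a domain. By Hartogs' theorem, every holomorphic function on $D$ extends to $\bB^n$. Moreover
$$q\int|g|^2dm\le\int_D|g|^2dV\le(q^{-1}+1-q)\int|g|^2dm .$$
The squared Bergman length of a vector is the quotient of two extremal quantities, each monotone in the norm. Hence the ratio of $\omega_D$ to $\lambda\omega_{\bB^n}$ tends to $1$ uniformly as $q\to1$.
\end{proof}

\end{document}
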